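\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\Z{{\mathbb Z}}
\def\ve{\varepsilon}
\def\dist{{\rm dist}}
\def\scl{{\rm sc}}
\def\ind{{\bf 1}}
\def\cvp{\xrightarrow{\ \rm(P)\ }}

\title{Universality for the range of tree-indexed random walk\\
in the critical dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the first-order behaviour of the range of a random walk indexed by a
general tree in the critical dimension. The tree may be deterministic, and the
hypotheses involve only the volumes of its balls. If it has $n$ vertices,
dimension $D>1$ and average density $\rho$, then a walk in $\Z^d$ with
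$\alpha$-stable scaling and $d=\alpha D$ occupies
$(2+o(1))\,n/(\rho\,\varphi(0)\log n)$ sites, where $\varphi$ is the stable
density. The number of visits to a typical occupied site is asymptotically
exponential. As applications, we prove the four-dimensional theorem of
Le~Gall--Lin and Zhu under second moment assumptions alone, and we obtain the
corresponding result for the high-dimensional uniform spanning forest.

\smallskip
\noindent{\bf AMS Classification Numbers.} 60G50, 60J80, 60K35
\end{abstract}

\section{Introduction}

This paper is about the number of lattice points occupied by a tree-indexed
random walk, in the dimension where this number just fails to be proportional to
the size of the tree. Let $T$ be a rooted tree with $n$ vertices. Attach to its
edges independent steps with a common law $\theta$ on $\Z^d$, and let $Z_u$ be the
sum of the steps between the root and the vertex $u$. The range is
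$R=\#\{Z_u:u\in T\}$. The ratio $(\log n)R/n$ is known to converge in the
following cases.
\begin{itemize}
\item $T$ is a path and the walk is simple in $\Z^2$. The limit is $\pi$
(Dvoretzky and Erd\H os \cite{DE}).
\item $T$ is a uniform plane tree, and $\theta$ is a symmetric law on $\Z^4$ with
exponential moments and covariance matrix $\Gamma$. The limit is
$8\pi^2\sqrt{\det\Gamma}$ (Le Gall and Lin \cite{LGL}).
\item $\theta$ is as above and $T$ is a conditioned critical Galton--Watson tree
with offspring variance $\sigma^2$. The limit is
$16\pi^2\sqrt{\det\Gamma}/\sigma^2$ (Zhu \cite{Zhu}).
\end{itemize}
The last two results rest on the branching property and on an infinite tree whose
law is invariant under a shift. Much less is known without such a structure.
Aurillard \cite{Aur} showed, under moment assumptions, that $R=o(n)$ for any tree
of height at most $n^{1/D+o(1)}$ provided that $d<2D$. We are not aware of an
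asymptotic formula for general trees when $d=2D$.

We prove that such a formula holds, and that the tree enters it through a single
geometric constant. No independence or stationarity is required of the tree.

Let $(S_k)$ be the ordinary walk with step law $\theta$. Throughout, $\theta$ is
not carried by a proper subgroup of $\Z^d$, and $k^{-1/\alpha}S_k$ converges in
law, for some $\alpha\in(0,2]$, to a symmetric $\alpha$-stable distribution with a
density $\varphi$. We set
$$D=d/\alpha\qquad\hbox{and assume that } D>1.$$
The main example is a centered law with finite covariance matrix $\Gamma$, for
which $D=d/2$ and $\varphi(0)=(2\pi)^{-d/2}(\det\Gamma)^{-1/2}$. Let $p$ be the
period of the walk. Write $|u|$ for the height of a vertex, and call $u$ and $v$
\emph{equivalent}, $u\equiv v$, if $p$ divides $|u|-|v|$. Only equivalent vertices
can share a site. With $\dist$ the graph distance of $T$, put
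$$B(u,r)=\{v\equiv u:\dist(u,v)\le r\},\qquad N(u,r)=\#B(u,r),$$
$$G(u,r)=p\sum_{v\in B(u,r)}(1+\dist(u,v))^{-D}.$$

We consider a sequence of trees $T$, deterministic or random, whose sizes $n$ tend
to infinity in probability. The index of the sequence is omitted, and the steps
are sampled given the tree. Our two hypotheses are as follows.
\begin{enumerate}
\item[(A)] There is $\rho\in(0,\infty)$ such that, for $u$ uniform in $T$ and
every $t\in(0,1]$,
$$\frac{G(u,n^{t/D})}{\log n}\cvp\rho\,t .$$
\item[(B)] For some $\beta>1$, the following quantities form a tight sequence:
$$M(T)=\frac1{n\log n}\sum_{k:\,1\le 2^k\le n^{1/D}}\ \sum_{u:\,|u|\ge 2^k}
\Big(\frac{2^{kD}}{N(u,2^k)}\Big)^{\beta}.$$
\end{enumerate}
Informally, (A) says that $pN(u,r)/r^D$ has logarithmic average $\rho$ at a
typical vertex. Thus $\rho$ is a discrete version of the order-two density of
Bedford and Fisher \cite{BF}. Hypothesis (B) says that few balls have volume much
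smaller than $r^D$. Let $L(x)=\#\{u\in T:Z_u=x\}$.

\begin{theorem}\label{main}
{\rm(i)} Under {\rm(B)}, the sequence $(\log n)R/n$ is tight.

{\rm(ii)} Under {\rm(A)} and {\rm(B)},
$$\frac{\log n}{n}\,R\cvp c_*:=\frac{2}{\rho\,\varphi(0)} .$$
Moreover, $R^{-1}\#\{x:L(x)>y\log n\}\cvp e^{-c_*y}$ for every $y>0$.
\end{theorem}

We give two applications, both with $D=2$.

\begin{corollary}\label{gw}
Let $T$ be a critical Galton--Watson tree with offspring variance
$\sigma^2\in(0,\infty)$, conditioned to have $n$ vertices. If $d=2\alpha$, the
conclusions of Theorem \ref{main} hold with $\rho=\sigma^2/2$. In particular, for
centered steps in $\Z^4$ with finite covariance matrix $\Gamma$,
$$\frac{\log n}{n}\,R\cvp\frac{16\pi^2\sqrt{\det\Gamma}}{\sigma^2}.$$
\end{corollary}

Only the moments that appear in the limit are assumed. Walks of Cauchy type in
$\Z^2$ are covered too.

The second example has no branching property. In the uniform spanning forest of
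$\Z^{d'}$, $d'\ge5$, each vertex has a unique path to infinity. The \emph{past} of
the origin is the finite tree, rooted at the origin, formed by the vertices whose
path goes through the origin.

\begin{corollary}\label{usf}
Let $T$ be the past of the origin, conditioned to have at least $j$ vertices, and
let $j\to\infty$. Suppose that $d=2\alpha$ and $p\le2$ (the latter holds if
$\theta$ is symmetric). Then the conclusions of Theorem \ref{main} hold, with a
constant $\rho>0$ that depends only on $d'$ and is given in \eqref{usfrho}.
\end{corollary}

Hypothesis (B) cannot be removed from part (ii). Grafting a path of length
$n/\sqrt{\log n}$ preserves (A), and this path alone has a range of order
$n/\sqrt{\log n}$, because $(S_k)$ is transient. Our proof uses $D>1$, so it does
not cover the case where $T$ is itself a path. The formula nevertheless gives the
right value there: $\rho=2$ and $\varphi(0)=1/\pi$ yield $c_*=\pi$. The
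exponential law is the counterpart of a theorem of Erd\H os and Taylor \cite{ET};
see Chen and Lin \cite{CL} for Yaglom-type theorems for branching random walk.

We now describe the method. In Section 2 we order the vertices by a \emph{random}
depth-first search, and count each site at the last vertex that occupies it.
Extracting a logarithmic escape probability from a last-visit identity is an idea
that goes back to \cite{DE} and to Lawler \cite[Chapter 3]{Law}, and it is used in
\cite{LGL,Zhu}. For the use of the depth-first order on a general tree, see
\cite{BPP}. Our main estimate, Proposition \ref{key}, says the following. Given
that $v$ is the last vertex at its site, the probability that $u$ precedes $v$ and
occupies the same site is close to $\frac12\P(Z_u=Z_v)$, except at a few scales.
The reason is that the conditioning costs an entropy of order $\log\log n$, while
there are about $\log n$ scales. The principle that a conditioning of small
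entropy disturbs few independent coordinates is borrowed from information theory,
see for instance Raz \cite{Raz}. Here it replaces the strong approximation and
large deviation estimates of \cite{LGL}. The factor $\frac12$ accounts for the
numerator of $c_*$.

Theorem \ref{main} is proved in Section 3. The chief difficulty is that (A) allows
$o(n)$ exceptional vertices, which may be far more than the range itself.
Proposition \ref{apriori} deals with this by showing that last visits cannot
concentrate on a small part of the tree. The corollaries are proved in Section 4.

\medskip
\noindent{\it Notation.} For $w:T\to[0,\infty)$ and $A\subset T$ we write
$w(A)=\sum_{u\in A}w(u)$ and $R(A)=\#\{Z_u:u\in A\}$. The last common ancestor of
$u$ and $v$ is $u\wedge v$. Positive constants $c,C$ may change from line to line.

\section{Last visits}

In this section $T$ is an arbitrary deterministic finite rooted tree.

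\subsection{Pairs of vertices}

The differences of points in the support of $\theta$ generate a subgroup
$\mathcal H$ of index $p$, and $S_k\in kx_0+\mathcal H$ for any $x_0$ in the
support. The density $\varphi$ is bounded and uniformly continuous, with
$\varphi(0)>0$. We use the local limit theorem \cite{Rva},
\begin{equation}\label{llt}
\sup_{x\in kx_0+\mathcal H}\big|k^D\,\P(S_k=x)-p\,\varphi(k^{-1/\alpha}x)\big|
\longrightarrow0 .
\end{equation}
The moments of order $\alpha/2$ of $k^{-1/\alpha}S_k$ are bounded
\cite[Lemma 5.2.2]{IL}, so that
\begin{equation}\label{tail}
\P(|S_k|>t\,k^{1/\alpha})\le C\,t^{-\alpha/2},\qquad t>0.
\end{equation}

Set $K(u,v)=\P(Z_u=Z_v)$. This vanishes unless $u\equiv v$. For $u\equiv v$ we
have, uniformly,
\begin{equation}\label{kernel}
K(u,v)\le C(1+\dist(u,v))^{-D},\qquad
K(u,v)\sim \frac{p\,\varphi(0)}{\dist(u,v)^{D}}\quad\hbox{as }\dist(u,v)\to\infty .
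\end{equation}
Indeed, let $a\ge b$ be the distances from $u\wedge v$ to the two vertices. Then
$K(u,v)=\P(S_a=S'_b)$ with $S'$ an independent copy of $S$, and \eqref{llt} gives
$a^DK(u,v)=p\,\E[\varphi(a^{-1/\alpha}S'_b)]+o(1)$. If $b/a\to s$, the expectation
tends to $(1+s)^{-D}\varphi(0)$, by stability and symmetry.

The \emph{scale} $\scl(u,v)$ is the least integer $k\ge0$ with $\dist(u,v)\le2^k$.
Let $h\ge2$ be an integer. An equivalent pair of scale $k$ is
\emph{$h$-balanced} if both of its vertices are at distance at least $2^{k-h}$
from $u\wedge v$, and \emph{$h$-unbalanced} otherwise. For $w:T\to[0,\infty)$ put
$$I_k(w)=2^{-kD}\sum_{v}w(v)\,w(B(v,2^k)).$$
Let $I_k^{\rm b}(w)$, resp.\ $I_k^{\rm u}(w)$, be the sum of $2^{-kD}w(u)w(v)$
over the ordered $h$-balanced, resp.\ $h$-unbalanced, pairs of scale $k$. The next
lemma is the reason for assuming $D>1$.

\begin{lemma}\label{unbal}
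For $k\ge h$, we have $I^{\rm u}_k(w)\le\ve_h\,(I_{k+1}(w)+I_{k-h+2}(w))$, where
$\ve_h=C\,2^{-h(D-1)/2}$.
\end{lemma}

\begin{proof}
Let $A_v$ be the set of $u\in B(v,2^k)$ such that $\dist(u,u\wedge v)<2^{k-h}$.
By symmetry, $I^{\rm u}_k(w)\le2\cdot2^{-kD}\sum_vw(v)w(A_v)$. Split $A_v$ into
$2^h+1$ groups according to the integer part of $2^{h-k}\dist(v,u\wedge v)$. Each
group has diameter at most $2^{k-h+2}$, and hence
$$w(A_v)^2\le(2^h+1)\sum_{u\in B(v,2^k)}w(u)\,w(B(u,2^{k-h+2})).$$
If $v\in B(u,2^k)$ then $B(u,2^k)\subset B(v,2^{k+1})$, so
$\sum_{v\in B(u,2^k)}w(v)/w(B(v,2^{k+1}))\le1$, with $0/0=0$. By Cauchy--Schwarz,
\begin{align*}
\Big(\sum_vw(v)w(A_v)\Big)^2
&\le 2^{(k+1)D}I_{k+1}(w)\sum_v\frac{w(v)\,w(A_v)^2}{w(B(v,2^{k+1}))}\\
&\le 2^{(k+1)D}I_{k+1}(w)\,(2^h+1)\,2^{(k-h+2)D}I_{k-h+2}(w).
\end{align*}
The lemma follows on taking square roots.
\end{proof}

\subsection{The random depth-first order}

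Order the children of each vertex uniformly at random, and let $\prec$ be the
resulting lexicographical order. Also \emph{mark} each vertex $v$ with some
probability $\pi(v)$. All these choices are independent of each other and of the
steps. For $r\in[0,\infty]$, let $E_r(v)$ be the event that no marked $v'\succ v$
with $\dist(v,v')\le r$ satisfies $Z_{v'}=Z_v$. Define
$$q_r(v)=\P(E_r(v)),\qquad J_r(u,v)=\P(u\prec v,\ Z_u=Z_v,\ E_r(v)).$$
Note that $q_0=1$ and that $q_r$ is nonincreasing in $r$. The expected number of
sites occupied by marked vertices is $\sum_v\pi(v)q_\infty(v)$. When $E_\infty(u)$
fails, there is a unique last marked vertex at $Z_u$, and it comes after $u$. Thus
\begin{equation}\label{last}
q_\infty(u)+\sum_v\pi(v)J_\infty(u,v)=1 .
\end{equation}
Likewise, at most one marked vertex $v$ within distance $r/2$ of $u$ can occupy
$Z_u$ and satisfy $E_r(v)$. Therefore
\begin{equation}\label{lastloc}
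\sum_{v:\,\dist(u,v)\le r/2}\pi(v)J_r(u,v)\le1 .
\end{equation}

\begin{proposition}\label{key}
Let $h\ge2$ and $\delta>0$. There is a constant $C_1=C_1(\theta,h,\delta)$ with
the following property. Let $v\in T$ and $0\le s\le r\le\infty$, with $s$ finite
and $q_r(v)>0$, and put $\ell=\lceil C_1(1+\log(1/q_r(v)))\rceil$. Then there is a
set $\mathcal X(v)$, which is a union of at most $C_1\log(q_s(v)/q_r(v))$
intervals of length $2\ell$, such that
$$\Big|\frac{J_r(u,v)}{q_r(v)}-\frac12K(u,v)\Big|\le\delta\,K(u,v)$$
whenever $(u,v)$ is $h$-balanced, $\scl(u,v)\ge\ell+\log_2(1+s)$ and
$\scl(u,v)\notin\mathcal X(v)$.
\end{proposition}

We first use this estimate, and prove it in subsection \ref{seckey}.

\section{The critical dimension}

It suffices to prove Theorem \ref{main} for deterministic sequences along which
$M(T)$ is bounded, with the conclusion $\E[R]=O(n/\log n)$ in (i). Indeed, a bound
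valid for all such sequences is uniform over the trees with $M(T)\le M_0$, which
gives (i) for random trees. For (ii), any subsequence has a further subsequence
along which, almost surely, $n\to\infty$ and the realized trees satisfy (A). Here
we use that, by monotonicity, only rational $t$ need be considered. The
deterministic result then applies to the terms with $M(T)\le M_0$, and we let
$M_0\to\infty$.

So we fix a deterministic sequence with $M(T)$ bounded, and set
$m=\lfloor D^{-1}\log_2n\rfloor$. Inequalities are understood for $n$ large.

\subsection{A first upper bound}

Hypothesis (A) is not used in this subsection. We begin by discarding the very
crowded vertices. Let $c_0=6D+3$ and
$$T^\circ=\{u\in T:N(u,2^k)\le m^{c_0}2^{kD}\hbox{ for all }k\ge0\}.$$

\begin{lemma}\label{dense}
We have $\E[R(T\setminus T^\circ)]\le Cn/m^2$.
\end{lemma}

\begin{proof}
The defining inequality can fail only for $k\le m$. Fix such a $k$. Among the
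vertices where it fails, choose a maximal family of centers whose balls
$B(\cdot,2^k)$ are disjoint. There are at most $nm^{-c_0}2^{-kD}$ centers, and
every failing vertex is within distance $2^{k+1}$ of one of them. By \eqref{tail},
its position is within $m^{6/\alpha}2^{(k+1)/\alpha}$ of the position of that
center, except with probability $Cm^{-3}$. The expected range of the failing
vertices is thus at most $Cnm^{6D-c_0}+Cnm^{-3}$. Sum over $k$.
\end{proof}

For $3\le k\le m$, choose a maximal set of centers in $T$ such that any two
equivalent centers are at distance greater than $2^{k-1}$. Assign each vertex to a
nearest equivalent center. This partitions $T$ into \emph{$k$-cells}. Each cell
consists of equivalent vertices, has diameter at most $2^k$, and contains the ball
$B(x,2^{k-2})$ around its center $x$.

\begin{lemma}\label{cells}
There are numbers $H_k\ge1$ with $\sum_{k=3}^mH_k\le Cm$ such that, for all
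$\ve\in(0,1]$, any family of $k$-cells with at most $\ve n$ vertices in total has
at most $p+CH_k\,\ve^{1-1/\beta}\,n2^{-kD}$ members.
\end{lemma}

\begin{proof}
Let $M_k=n^{-1}\sum_{|u|\ge2^k}(2^{kD}/N(u,2^k))^\beta$ and
$H_k=1+\sum_{i=1}^{k-2}2^{-i}M_{k-2-i}$. The bound on $\sum H_k$ holds because
$M(T)$ is bounded. Put $r=2^{k-2}$ and $A=\ve^{-1/\beta}$. At most
$A\ve n r^{-D}$ centers of the family have $N(x,r)>r^D/A$, and at most $p$ centers
have height at most $r$.

Let $x$ be any other center. Set $\gamma=(D+1)/(\beta-1)$ and
$t_i=r^DA^{-1}2^{-i(D+\gamma)}$. Let $i$ be the least integer $i\ge0$ with
$N(x,r2^{-i})>t_i$. Then $1\le i\le k-2$, since $t_{k-2}<1$. Every
$y\in B(x,r2^{-i})$ has height at least $r2^{-i}$, and
$N(y,r2^{-i})\le N(x,r2^{-i+1})\le t_{i-1}$. Together these vertices contribute to
$nM_{k-2-i}$ at least
$$t_i\,\big((r2^{-i})^D/t_{i-1}\big)^\beta= c\,r^DA^{\beta-1}2^{i}.$$
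The balls around distinct centers are disjoint. Hence there are at most
$CH_kA^{1-\beta}nr^{-D}$ such centers. Finally,
$A\ve=A^{1-\beta}=\ve^{1-1/\beta}$.
\end{proof}

Fix $\tau\in(0,1/10)$, and let $j=\lfloor\tau m\rfloor$ and $s=2^{j+1}$. Take
$\pi=\ind_{T^\circ}$, and define
\begin{equation}\label{defw}
w(v)=q_s(v)\,\ind\{v\in T^\circ,\ q_s(v)\ge m^{-2}\}.
\end{equation}

\begin{proposition}\label{apriori}
We have $w(T)\le C_\tau\,n/m$. Moreover, there is $k\in[3,j]$ such that, for all
$\ve\in(0,1]$, every union $A$ of $k$-cells with $\#A\le\ve n$ satisfies
$$w(A)\le\big(C_\tau\,\ve^{(\beta-1)/(2\beta)}+o(1)\big)\,n/m .$$
\end{proposition}

\begin{proof}
Fix $h$ with $\ve_h\le1/8$. For each $v$ with $w(v)>0$, apply Proposition
\ref{key} with $\delta=1/4$ and with the radii $0$ and $s$. Then $\ell\le C\log m$,
and $\mathcal X(v)$ consists of at most $C\log m$ intervals. Let $e_k$ be the sum
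of $2^{-kD}w(u)w(v)$ over the $h$-balanced pairs of scale $k$ such that
$k\notin\mathcal X(v)$. If $j/4\le k\le j$, such a pair has
$J_s(u,v)\ge c\,2^{-kD}w(v)$ by \eqref{kernel}. Multiplying \eqref{lastloc} by
$w(u)$ and summing over $u$, we get
\begin{equation}\label{energy}
\sum_{j/4\le k\le j}e_k\le C\,w(T).
\end{equation}

We next recover the pairs that are missing from this sum. For $0\le f\le w$ and
$k\ge h$, Lemma \ref{unbal} gives
$$I_k(f)=I^{\rm b}_k(f)+I^{\rm u}_k(f)+2^{-D}I_{k-1}(f)
\le I^{\rm b}_k(f)+\tfrac34\max_{|k'-k|\le h}I_{k'}(f).$$
Also $I_k(f)\le nm^{c_0}$ for all $k$, since $f\le\ind_{T^\circ}$. Let
$l=\lceil(\log m)^2\rceil$. For $k\in[j/2,3j/4]$, let $w_k$ be the restriction of
$w$ to the vertices $v$ such that $\mathcal X(v)$ does not meet $[k-lh,k+lh]$.
Then $I^{\rm b}_{k'}(w_k)\le e_{k'}$ for $k'$ in this interval. Iterating the last
display $l$ times yields
$$I_k(w_k)\le\sum_{i=0}^{l-1}(3/4)^i\sum_{|k'-k|\le ih}e_{k'}+(3/4)^l\,nm^{c_0},$$
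and the last term is at most $n/m^2$.

Average over $k\in[j/2,3j/4]$. By \eqref{energy}, the average of $I_k(w_k)$ is at
most $C_\tau w(T)/m+n/m^2$. Each vertex is removed for at most $C(\log m)^3$
values of $k$, so the average of $w(T)-w_k(T)$ is $o(1)\,w(T)$. The average of
$H_k$ is at most $C_\tau$. By Markov's inequality, one value of $k$ satisfies all
three bounds, up to a factor $4$. Fix this value.

The sum of $w_k(\mathcal C)^2$ over all $k$-cells $\mathcal C$ is at most
$2^{kD}I_k(w_k)$. For $A$ as in the statement, Cauchy--Schwarz and Lemma
\ref{cells} therefore give
$$w_k(A)^2\le C_\tau\big(2^{kD}+\ve^{1-1/\beta}n\big)
\Big(\frac{w(T)}m+\frac n{m^2}\Big).$$
Here $2^{kD}=o(n)$. The choice $A=T$, $\ve=1$ shows that $w(T)\le C_\tau n/m$.
Substituting this in the same inequality gives the second assertion.
\end{proof}

Since $\E[R(T^\circ)]=\sum_{v\in T^\circ}q_\infty(v)\le w(T)+n/m^2$, Lemma
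\ref{dense} and Proposition \ref{apriori} prove Theorem \ref{main}(i).

\subsection{Regular vertices}

From now on we assume (A), and we set $g=\rho\,\varphi(0)\log n$. The function
$G(u,\cdot)$ is nondecreasing, and $G(u,\infty)-G(u,2^m)\le C$. So (A) provides a
set $T'\subset T$ with $\#T'=(1-o(1))n$ such that, uniformly in $v\in T'$ and
$k\ge0$,
\begin{equation}\label{reg}
\frac{G(v,2^k)}{\rho\log n}=\min\Big(\frac km,1\Big)+o(1),\qquad
\frac1g\sum_{u\in B(v,2^k)}K(u,v)=\min\Big(\frac km,1\Big)+o(1).
\end{equation}
The second relation follows from the first and \eqref{kernel}, because bounded
distances contribute $o(m)$. More generally, any interval of $o(m)$ scales
contributes $o(m)$ to these sums. In particular,
\begin{equation}\label{ball}
N(v,r)\le o(m)\,(1+r)^D\qquad\hbox{uniformly in }v\in T',\ r\ge0 .
\end{equation}

Let $U(u)=\sum_{v\in T'}K(u,v)$. If $v_0$ is a nearest vertex of $T'$ equivalent
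to $u$, then $\dist(v_0,v)\le2\,\dist(u,v)$ for every $v\in T'$ equivalent to $u$.
Hence $U(u)\le C\,G(v_0,\infty)\le Cm$ for all $u\in T$. It follows that
\begin{equation}\label{pot}
\sum_{v\in T'}\sum_{u\notin T'}K(u,v)=o(nm),\qquad
\sum_{v\in T'}|U(v)-g|=o(nm).
\end{equation}
Finally, $\sum_kI_k(\ind_{T'})\le C\sum_{v\in T'}G(v,\infty)\le Cnm$. For fixed
$h$, Lemma \ref{unbal}, together with \eqref{reg} for the scales below $h$, gives
\begin{equation}\label{fewunbal}
\sum_{u,v\in T':\ (u,v)\ h\text{-unbalanced}}K(u,v)\le(C\ve_h+o(1))\,nm .
\end{equation}

\subsection{The sharp upper bound}

\begin{proposition}\label{upper}
We have $\limsup\,(g/n)\,\E[R]\le2$.
\end{proposition}

\begin{proof}
Keep $\tau,j,s,\pi,w$ and the $k$-cells of Proposition \ref{apriori}. Let $h$ be a
new integer, to be chosen. For $v'\in T'$, let $\mathcal U(v')$ be the set of
$u\in T'$ such that $(u,v')$ is $h$-balanced and $\scl(u,v')>2j$. Call $v'$
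\emph{good} if
$$\sum_{u\in\mathcal U(v')}K(u,v')\ge(1-3\tau)g .$$
By \eqref{reg}, the sum over all $u\in T$ with $\scl(u,v')>2j$ is
$(1-2\tau+o(1))g$. By \eqref{pot}, \eqref{fewunbal} and Markov's inequality, all
but $(C\ve_h/\tau+o(1))n$ vertices of $T$ are therefore good. Proposition
\ref{apriori} allows us to fix $h$ so large that the cells without a good vertex
have total $w$-mass at most $\tau n/m$. It also allows us to fix $\Lambda>1$ with
$w(T)/\Lambda\le\tau n/m$.

Let $T''$ be the set of $v\in T^\circ$ whose cell contains a good vertex and which
satisfy
$$q_\infty(v)\ge m^{-2},\qquad q_\infty(v)\ge q_s(v)/\Lambda .$$
On $T^\circ$ we have $q_\infty\le q_s=w$ whenever $q_\infty\ge m^{-2}$. Hence
\begin{equation}\label{rest}
\sum_{v\in T^\circ\setminus T''}q_\infty(v)\le n/m^2+2\tau n/m .
\end{equation}

Let $v\in T''$, let $v'$ be a good vertex in its cell, and let
$u\in\mathcal U(v')$. We have $\dist(v,v')\le2^j$, whereas
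$\dist(v',u\wedge v')\ge2^{2j-h}$. It follows that $u\wedge v=u\wedge v'$, that
the scales of $(u,v)$ and $(u,v')$ differ by at most one, and that $(u,v)$ is
$(h+2)$-balanced. Also $K(u,v)=(1+o(1))K(u,v')$ by \eqref{kernel}.

Apply Proposition \ref{key} to $v$ with the parameters $h+2$ and $\delta=\tau$,
and with the radii $s$ and $\infty$. We have $\ell=O(\log m)$, so
$\scl(u,v)\ge2j\ge\ell+\log_2(1+s)$. The set $\mathcal X(v)$ now consists of a
\emph{bounded} number of intervals, at most $C_1\log\Lambda$, each of length
$O(\log m)$. By \eqref{reg}, the vertices $u\in\mathcal U(v')$ with
$\scl(u,v)\in\mathcal X(v)$ contribute $o(m)$ to $\sum_uK(u,v')$. Consequently
$$\sum_{u\in T}J_\infty(u,v)\ge(\tfrac12-\tau)(1-4\tau)\,g\,q_\infty(v),
\qquad v\in T''.$$
By \eqref{last}, the sum of the left-hand side over $v\in T''$ is at most $n$.
With \eqref{rest} and Lemma \ref{dense}, this gives
$$\E[R]\le\frac{2n}{(1-2\tau)(1-4\tau)g}+\frac{2\tau n}m+\frac{Cn}{m^2}.$$
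It remains to let $\tau\to0$.
\end{proof}

\subsection{The lower bound and the number of visits}

For $\lambda>0$ let $f_\lambda(i)=1-(1-\lambda/g)^i$. Write
$L'(x)=\#\{u\in T':Z_u=x\}$ and $Y_\lambda=\sum_xf_\lambda(L'(x))$.

\begin{proposition}\label{lower}
For every $\lambda>0$, we have $(g/n)\,Y_\lambda\cvp2\lambda/(\lambda+2)$.
\end{proposition}

\begin{proof}
This time take $\pi=(\lambda/g)\ind_{T'}$, and put
$Q=\sum_{v\in T'}q_\infty(v)$. Counting the sites occupied by marked vertices in
two ways gives $\E[Y_\lambda]=\lambda Q/g$. Summing \eqref{last} over $u\in T'$
gives
\begin{equation}\label{balance}
\#T'=Q+\frac\lambda g\sum_{u,v\in T'}J_\infty(u,v).
\end{equation}
For $v\in T'$, Jensen's inequality and \eqref{reg} yield
$q_\infty(v)\ge(1-\lambda/g)^{U(v)}\ge e^{-2\lambda}$. So, for fixed $h$ and
$\delta$, Proposition \ref{key} with the radii $0$ and $\infty$ excludes only a
bounded number of scales for each $v$. These contribute $o(m)$ to $U(v)$. For the
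excluded pairs and the unbalanced ones, we use the trivial bound
$|J_\infty(u,v)-\frac12q_\infty(v)K(u,v)|\le K(u,v)$. In view of \eqref{fewunbal},
$$\Big|\sum_{u,v\in T'}J_\infty(u,v)-\frac12\sum_{v\in T'}q_\infty(v)U(v)\Big|
\le(C\delta+C\ve_h+o(1))\,nm .$$
As $\delta$ and $h$ are arbitrary, \eqref{pot} and \eqref{balance} show that
$(1+\lambda/2)Q=(1+o(1))n$. Thus $(g/n)\E[Y_\lambda]\to2\lambda/(\lambda+2)$.

We turn to concentration. Fix an integer $l$. By deleting repeatedly a vertex of
maximal height among those whose remaining subtree has more than $n/l$ vertices,
and detaching that subtree, we find at most $l$ vertices whose removal leaves
components of size at most $n/l$. Call these components, and the removed vertices
themselves, the \emph{pieces}. Define $L'_i$ and $Y_{\lambda,i}$ as above, using
only the $i$-th piece. The variable $Y_{\lambda,i}$ depends only on the steps
inside that piece, and is at most $\lambda/g$ times its size. These variables are
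therefore independent, and
$${\rm Var}\Big(\sum_iY_{\lambda,i}\Big)\le\frac{\lambda^2n^2}{l\,g^2}.$$
By the Bonferroni inequalities,
$$0\le\sum_iY_{\lambda,i}-Y_\lambda
\le\frac{\lambda^2}{g^2}\sum_{i<i'}\sum_xL'_i(x)L'_{i'}(x).$$
The geodesic between vertices $u,v\in T'$ in different pieces contains a removed
vertex $z$. Say that $\dist(u,z)\le\dist(v,z)=r$. Given $v$ and $z$, there are at
most $o(m)(1+r)^D$ choices of $u\equiv v$, by \eqref{ball}, and each has
$K(u,v)\le C(1+r)^{-D}$. The right-hand side of the last display thus has
expectation $o(n/g)$. Since $l$ is arbitrary, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
We have $R\ge Y_\lambda$ for every $\lambda$, so $\P(gR/n\ge2-\ve)\to1$ for every
$\ve>0$. Together with Proposition \ref{upper}, this shows that $gR/n\to2$ in
$L^1$. Next, $0\le\sum_xf_\lambda(L(x))-Y_\lambda\le\lambda(n-\#T')/g=o(n/g)$.
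Therefore
$$\frac1R\sum_{x:\,L(x)>0}(1-\lambda/g)^{L(x)}
=1-\frac1R\sum_xf_\lambda(L(x))\cvp\frac2{\lambda+2}.$$
By the continuity theorem for Laplace transforms, the empirical law of $L(x)/g$
over the occupied sites converges in probability to the exponential law with
parameter $2$. This is the last assertion.
\end{proof}

\subsection{Proof of Proposition \ref{key}}\label{seckey}

Let $v_0=v,v_1,\dots,v_{|v|}$ be the ancestral line of $v$. For $1\le i\le|v|$,
let $\xi_i$ be the pair formed by the step from $v_i$ to $v_{i-1}$ and the order
of the children of $v_i$. The $\xi_i$ are independent. Put $W_i=Z_v-Z_{v_i}$, and
abbreviate $E=E_r(v)$. We fix a small $\eta>0$, depending on $\theta,h,\delta$,
and then take $C_1$ large.

\smallskip
\noindent{\it The exceptional scales.} For $k\ge\ell+\log_2(1+s)$, let
$\Xi_k=(\xi_i:2^{k-\ell}<i\le2^k,\ i\le|v|)$. Call $k$ exceptional if the laws of
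$\Xi_k$ under $\P$ and under $\P(\cdot\mid E)$ are at total variation distance
greater than $\eta$.

The event $E_s(v)$ contains $E$ and is independent of $(\xi_i)_{i>s}$. So the law
of $(\xi_i)_{i>s}$ given $E$ has density at most $q_s(v)/q_r(v)$ with respect to
its unconditional law. Its relative entropy is then at most
$\log(q_s(v)/q_r(v))$. Choose a maximal set of exceptional integers with mutual
distances at least $\ell$. The corresponding blocks $\Xi_k$ involve disjoint sets
of indices, all greater than $s$. By Pinsker's inequality each block has relative
entropy at least $2\eta^2$. Since entropy relative to a product measure is
superadditive, the chosen set has at most $(2\eta^2)^{-1}\log(q_s(v)/q_r(v))$
elements. We let $\mathcal X(v)$ be its $\ell$-neighbourhood. It contains every
exceptional integer.

\smallskip
\noindent{\it The other scales.} Let $u$ be as in the statement, with
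$k=\scl(u,v)$. Write $u\wedge v=v_a$ and $b=\dist(u,v_a)$, so that
$2^{k-h}\le a,b\le2^k$. The event $\{u\prec v\}$ is determined by $\xi_a$, has
probability $1/2$, and is independent of the steps. On this event, the subtree
rooted at the child of $v_a$ leading to $u$ lies entirely before $v$. Then $E$
does not involve the $b$ steps between $v_a$ and $u$. Integrating over these
steps, and writing $P_b(x)=\P(S_b=x)$, we get
$$\frac{J_r(u,v)}{q_r(v)}=\E\big[\ind_{\{u\prec v\}}P_b(W_a)\,\big|\,E\big],\qquad
\frac12K(u,v)=\E\big[\ind_{\{u\prec v\}}P_b(W_a)\big].$$

Since $u\equiv v$, we have $W_a\in bx_0+\mathcal H$. Also $b\ge2^{\ell-h}$ is
large. By \eqref{tail},
$$\P\big(|W_{2^{k-\ell}}|>2^{(k-\ell/2)/\alpha}\big)\le C2^{-\ell/4}\le\eta\,q_r(v),$$
so this event has probability at most $\eta$ under both measures. Outside it,
$b^{-1/\alpha}|W_{2^{k-\ell}}|\le2^{(h-\ell/2)/\alpha}$. By \eqref{llt} and the
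uniform continuity of $\varphi$, we may therefore replace $P_b(W_a)$ by
$$p\,b^{-D}\varphi\big(b^{-1/\alpha}(W_a-W_{2^{k-\ell}})\big)$$
in both expectations, with an error at most $C\eta\,b^{-D}$. As
$2^{k-\ell}<a\le2^k$, the new integrand is a function of $\Xi_k$. It is bounded by
$Cb^{-D}$, and $k$ is not exceptional. Hence
$$\Big|\frac{J_r(u,v)}{q_r(v)}-\frac12K(u,v)\Big|\le C\eta\,b^{-D}
\le C\,2^{hD}\eta\,K(u,v),$$
by \eqref{kernel}. This is at most $\delta K(u,v)$ if $\eta$ is small enough.
\hfill$\square$

\section{Two families of random trees}

In this section $D=2$. We only have to check (A) and (B), so the walk $Z$ plays no
further role.

\subsection{Conditioned Galton--Watson trees}

We prove Corollary \ref{gw}. Let $\mu$ be the offspring law. We only consider
sizes $n$ that have positive probability. We compare the neighbourhood of a
uniform vertex with the pointed tree $T^*_s$ introduced by Aldous \cite{Ald}. This
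tree has a spine $o_s,\dots,o_1,o_0$, with root $o_s$ and distinguished vertex
$o_0$. For $i\ge1$, the vertex $o_i$ has $k$ children, with $o_{i-1}$ in any
prescribed position, with probability $\mu(k)$. All other vertices reproduce
according to $\mu$, and all these choices are independent. For $u\in T$ with
$|u|\ge s$, let $T_s(u)$ be the subtree rooted at the $s$-th ancestor of $u$ and
pointed at $u$.

An \emph{exploration} first reveals the offspring numbers of $o_s,\dots,o_1$ and
the position of the spine. It then reveals, following a fixed rule, the offspring
numbers of vertices already discovered.

\begin{lemma}\label{compare}
Consider an exploration that reveals at most $n/2$ offspring numbers, and let $u$
be uniform in $T$. The probability that $|u|\ge s$ and that $T_s(u)$ gives a
prescribed outcome is at most $C$ times the probability of that outcome for
$T^*_s$.
\end{lemma}

\begin{proof}
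Suppose that the outcome has $i$ vertices with revealed offspring numbers
$k_1,\dots,k_i$, and $l$ further vertices. Its probability for $T^*_s$ is
$\Pi=\mu(k_1)\cdots\mu(k_i)$. In a tree of size $n$ with a distinguished
occurrence of this pattern, contract the $i$ vertices to a single vertex, which
has $l$ children. By the cycle lemma, the resulting objects are in bijection with
the sequences of $n-i$ nonnegative integers with sum $n-i-l$. Write $\Sigma_k$ for
a sum of $k$ independent variables with law $\mu$. An unconditioned tree has size
$n$ with probability $n^{-1}\P(\Sigma_n=n-1)$. So the probability in the statement
equals
$$\Pi\;\frac{\P(\Sigma_{n-i}=n-i-l)}{\P(\Sigma_n=n-1)},$$
which is at most $C\,\Pi$ by the local limit theorem.
\end{proof}

Let $(z_t)$ be a Galton--Watson process with offspring law $\mu$ and $z_0=1$.

\smallskip
\noindent{\it Hypothesis} (B). Let $b\ge p$, and let $Y$ be the sum of the $z_t$
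over the $t\in[b,2b)$ in a given class modulo $p$. Then $\E[Y]\ge cb$,
$\E[Y^2]\le Cb^3$ and, by Kolmogorov's estimate, $\P(Y>0)\le C/b$. The
Paley--Zygmund inequality, applied given $Y>0$, yields $\P(Y\ge c_2b^2)\ge c/b$
for some $c_2>0$.

Let $r\le\sqrt n$ be an integer and let $\lambda_0\le\lambda\le r^2$. Put
$b=\lceil C_2r/\sqrt\lambda\rceil$, where $C_2\ge p$ and $c_2C_2^2>1$. For
$\lambda_0$ large we have $2b\le r/2$. In $T^*_r$, for each $1\le i\le r/2$ such
that $o_i$ has a child off the spine, explore $2b$ generations of the descendants
of the first such child. Except with probability
$(1-c/b)^{\lfloor r/2\rfloor}\le e^{-c\sqrt\lambda}$, we find more than
$r^2/\lambda$ vertices of $B(o_0,r)$. The number of offspring numbers needed has
mean at most $r+rb\le n/4$ and variance at most $Crb^3\le Cn^2\lambda^{-3/2}$. So
it exceeds $n/2$ with probability at most $C\lambda^{-3/2}$. Stopping the
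exploration at this budget and using Lemma \ref{compare}, we obtain
$$\P\big(|u|\ge r,\ N(u,r)\le r^2/\lambda\big)\le C\lambda^{-3/2}.$$
The event is empty for $\lambda>r^2$. Hence $\E[M(T)]$ is bounded for $\beta=5/4$.

\smallskip
\noindent{\it Hypothesis} (A). Let $y_i$ be the number of children of $o_i$ off
the spine. The $y_i$ are i.i.d.\ with mean $\sigma^2$. In $T^*_r$, each such child
and its descendants contribute to $G(o_0,\infty)$ an independent copy of
$$F_i=p\sum_{t\ge0,\ p\,\mid\,t+1-i}z_t\,(2+i+t)^{-2}.$$
We have $\E[F_i]\sim1/i$. The increments of $(z_t)$ are orthogonal with variance
$\sigma^2$, so ${\rm Var}(F_i)\le C\sum_{t\ge0}(i+t)^{-2}\le C/i$. Given the
$y_i$, the sum of all these contributions has mean
$\sum_{i\le r}y_i\E[F_i]$, which is almost surely equivalent to $\sigma^2\log r$
by the strong law and summation by parts. Its conditional variance is almost
surely $O(\log r)$. The spine, the descendants of $o_0$, and the vertices of
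$T^*_r$ at distance greater than $r$ from $o_0$ each contribute $O(1)$ in
expectation. Thus
\begin{equation}\label{gwlln}
G(o_0,r)/\log r\cvp\sigma^2 .
\end{equation}

Take $s=\lfloor\sqrt n\,(\log n)^{-1/4}\rfloor$. The expected size of generation
$k\ge1$ of $T$ is at most $Ck$ \cite[Theorem 1.13]{Jan}, so $\P(|u|<s)\to0$. The
size of an unconditioned tree, truncated at $n$, has mean $O(\sqrt n)$, so
$\P(\#T^*_s>n/2)\le Cs/\sqrt n\to0$. Apply Lemma \ref{compare} to the exploration
of the whole of $T^*_s$, stopped at the budget $n/2$. It shows that \eqref{gwlln}
also holds for $G(u,r)$, whenever $r\to\infty$ with $r\le s$. Finally,
$G(u,\sqrt n)-G(u,s)\le pn/s^2=o(\log n)$. This gives (A) with $\rho=\sigma^2/2$.
\hfill$\square$

\subsection{The uniform spanning forest}

We prove Corollary \ref{usf}. Let $\mathcal P$ be the past of the origin, and let
$V_r$ be the number of vertices within distance $r$ of the origin in its tree. We
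use three known results.
\begin{itemize}
\item Wilson's algorithm \cite{BLPS}. The path $\gamma=(\gamma_i)_{i\ge0}$ from
the origin to infinity is the loop erasure of a simple random walk $X$. Further
paths are obtained, in any order, by erasing the loops of independent walks
stopped when they hit the part already built.
\item $cj^{-1/2}\le\P(\#\mathcal P\ge j)\le Cj^{-1/2}$ (Hutchcroft \cite{Hut}).
\item $\P(V_r\le r^2/\lambda)\le C\exp(-c\lambda^{c})$ for $r,\lambda\ge1$, and
$\E[V_r]\le Cr^2$ (Barlow and J\'arai \cite[Sections 4 and 5]{BJ}).
\end{itemize}
As $p\le2$, two vertices are equivalent exactly when $p$ divides their distance.
So $N$ and $G$ make sense in the infinite tree, where we denote them by $N^*$ and
$G^*$. Degrees are bounded, so $N^*(0,r)\ge cV_r$. Therefore all moments of
$r^2/N^*(0,r)$ are bounded in $r$.

Extend $X$ to a two-sided walk. Since $d'\ge5$, the times $s$ with
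$X(-\infty,s]\cap X(s,\infty)=\varnothing$ have positive density
\cite[Chapter 7]{Law}. They cut $X$ into finite blocks with disjoint ranges.
Erasing the loops in each block produces a bi-infinite path $\tilde\gamma$, which
agrees with $\gamma$ after the first nonnegative cut time $s_1$. Call a time
\emph{retained} if it is the last visit of $X$ to a point of $\tilde\gamma$. Let
$Y$ be an independent simple random walk from the origin, and set, for
$t\le\infty$,
$$\nu=\P(0\hbox{ is retained})>0,\qquad
\chi_t=\P\big(Y_i\notin\tilde\gamma\hbox{ for }1\le i\le t\bigm|0\hbox{ is retained}\big).$$
Then $\chi_t\downarrow\chi_\infty$. The constant in Corollary \ref{usf} is
\begin{equation}\label{usfrho}
\rho=\chi_\infty/(2\nu).
\end{equation}

\begin{lemma}\label{usflln}
We have $\rho>0$ and $G^*(0,r)/\log r\cvp2\rho$.
\end{lemma}

\begin{proof}
\emph{Lengths of loop erasures.} Let $\ell_t$ be the length of the loop erasure of
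$X[0,t]$. By the ergodic theorem, $\ell_t/t\to\nu$ in probability. We claim that,
for $r,A\ge1$,
\begin{equation}\label{le}
\sum_{t\ge0}\P(\ell_t\le r)\le Cr,\qquad\sum_{t>Ar}\P(\ell_t\le r)\le Cr/A .
\end{equation}
The walks with a given loop erasure are obtained by inserting, at each of its
vertices, a loop that avoids the earlier vertices, and their weights factorize.
Under the normalized weights, each loop has mean length at most
$\sum_tt\,\P(X_t=0)<\infty$. So the finite measure $t\mapsto\P(\ell_t\le r)$, once
normalized, has mean at most $Cr$. Half of its mass then lies in $[0,2Cr]$, and
its atoms are at most $1$. This gives the first bound, and Markov's inequality
gives the second.

Put $\psi(x)=(1+x)^{-2}$. Splitting dyadically according to the value of $\ell_t$,
we deduce from \eqref{le} that
\begin{equation}\label{le2}
\sum_t\E[\psi(i+\ell_t)]\le\frac C{1+i},\qquad
\sum_t\E\,|\psi(i+\ell_t)-\psi(i+\nu t)|=o(1/i).
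\end{equation}
For the second estimate, the terms $t\le Ai$ give $o(1/i)$ by bounded convergence,
and the others give at most $C(\log A)/(Ai)$ for $A\ge2$.

\smallskip
\emph{Escape probabilities.} Let $a_i(t)$ be the probability, given $X$, that a
walk from $\gamma_i$ avoids $\gamma$ at times $1,\dots,t$. For every $t\le\infty$,
\begin{equation}\label{ces}
\frac1r\sum_{i\le r}a_i(t)\longrightarrow\chi_t\qquad\hbox{a.s.}
\end{equation}
With $\tilde\gamma$ in place of $\gamma$ this is the ergodic theorem, as in
Markering's law of large numbers for the capacity of $\gamma$ \cite{Mar}. At a
point $X_s$ with $s\ge s_1+l$, the two escape probabilities differ by at most the
probability that a walk from $X_s$ hits $X(-\infty,s-l]$. This last quantity is
stationary in $s$, with mean at most $Cl^{2-d'/2}$. Letting $l\to\infty$ proves
\eqref{ces}.

\smallskip
\emph{The conditional mean.} If $x$ is in the tree of the origin, its path joins
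$\gamma$ at some $\gamma_{i(x)}$, after $b(x)$ steps. Let $\widehat G$ be the sum
of $p\,\psi(i(x)+b(x))$ over the $x\equiv0$ with $i(x)\le r$. Run the walk from
$x$ until it hits $\gamma$, reverse time, and sum over $x$. Loops have even
length, so
$$\E[\widehat G\mid X]=p\sum_{i\le r}\ \sum_{t\ge0,\ p\,\mid\,t+i}
\E\big[\psi(i+\ell'_t)\,;\ \gamma_i+Y_1,\dots,\gamma_i+Y_t\notin\gamma\bigm|X\big].$$
Here $\ell'_t$ is the length of the loop erasure of the reversal of $Y[0,t]$, and
has the law of $\ell_t$. The same computation and \eqref{le} show that
$\E|\widehat G-G^*(0,r)|\le C$. By \eqref{le2},
$$\E[\widehat G\mid X]=p\sum_{i\le r}\ \sum_{t\ge0,\ p\,\mid\,t+i}
a_i(t)\,\psi(i+\nu t)+o(\log r).$$
For fixed $t_0$, the terms $t<t_0$ contribute $O(1)$, and
$a_i(\infty)\le a_i(t)\le a_i(t_0)$ in the others. Moreover
$p\sum_{t:\,p\mid t+i}\psi(i+\nu t)\sim1/(\nu i)$. Using \eqref{ces} and summation
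by parts, and then letting $t_0\to\infty$, we obtain
$\E[\widehat G\mid X]/\log r\to\chi_\infty/\nu$ almost surely.

\smallskip
\emph{The conditional variance.} For each pair $(x,y)$, run the walk from $x$ and
then the walk from $y$. The cases where the second walk stops on $\gamma$
contribute at most $\E[\widehat G\mid X]^2$ to $\E[\widehat G^2\mid X]$. In the
other relevant cases it stops on the branch of $x$, at some distance
$l\in[1,b(x)]$ from $\gamma$. By time reversal and \eqref{le2}, the expected total
weight of the corresponding $y$ is at most $C/(1+i(x)+l)$. Hence, by \eqref{le},
$$\E\big[{\rm Var}(\widehat G\mid X)\big]\le
C\sum_{i\le r}\sum_t\E\Big[\psi(i+\ell_t)\log\frac{1+i+\ell_t}{1+i}\Big]\le C\log r .$$
The convergence in the lemma follows.

Finally, $\sum_{2^k\le r}4^{-k}N^*(0,2^k)\le C\,G^*(0,r)$, so Cauchy--Schwarz gives
$$(\log r)^2\le C\,G^*(0,r)\sum_{1\le 2^k\le r}4^k/N^*(0,2^k).$$
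The last sum has mean $O(\log r)$, which rules out $\rho=0$.
\end{proof}

It remains to pass to the conditioned tree $T$. Let $f(x)\ge0$ be a function of
the forest seen from $x$, and fix $\Lambda>1$. Let $H$ be the number of vertices
of $\gamma$ whose past has at most $\Lambda j$ vertices. Translation invariance
gives
$$\E\Big[\sum_{x\in\mathcal P}f(x)\,;\ \#\mathcal P\le\Lambda j\Big]=\E[f(0)H].$$
The past of $\gamma_r$ contains the ball of radius $r$ around the origin. So
$\P(H>r)\le\P(V_r\le\Lambda j)$, and thus $\E[H^2]\le C\Lambda j$. Dividing by
$j\,\P(\#\mathcal P\ge j)$, we find for $u$ uniform in $T$ that
\begin{equation}\label{transfer}
\E[f(u)\,;\ n\le\Lambda j]\le C\sqrt\Lambda\;\E[f(0)^2]^{1/2}.
\end{equation}
Since $\P(n>\Lambda j)\le C\Lambda^{-1/2}$, we may work on the event
$\{n\le\Lambda j\}$.

When $|u|\ge r$, we have $N(u,r)=N^*(u,r)$ and $G(u,r)=G^*(u,r)$. Taking
$f(u)=(r^2/N^*(u,r))^2$ in \eqref{transfer} therefore proves (B) with $\beta=2$.
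By Lemma \ref{usflln} and \eqref{transfer}, (A) holds with $G^*$ in place of $G$.
Let $t<1$, $r=(\Lambda j)^{t/2}$ and $\ve>0$. If more than $\ve j$ vertices of $T$
have height below $r$, each of them has more than $\ve j$ vertices within distance
$2r$. As $\P(V_{2r}>\ve j)\to0$, \eqref{transfer} shows that
$\limsup\P(|u|<r,\,n\le\Lambda j)\le\ve$. So (A) holds for $G$ when $t<1$. The
case $t=1$ follows from monotonicity and the bound $G\le G^*$.
\hfill$\square$

\end{document}
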